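# A Restart Model for Josephson Junction Tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frequency of a superconducting qubit can be corrected after fabrication by applying an alternating voltage to its Josephson junction. Depinning theory describes the phase diagram of this process qualitatively. However, it does not give the tuning rate, and it matches the measured frequency dependence only with a microscopic time of $3\times10^{-36}$ s. We solve a model in which pinned domains relax through $n$ activated hops and each bias reversal restarts an unfinished attempt. The tuning curve and the voltage-temperature-frequency phase diagram follow in closed form. The published frequency shift is reproduced with an attempt time of $10^{-13}$ s and a fitted mixture of one-hop and two-hop domains. Within the model we also prove a limit on tuning by any waveform of given amplitude. Geometrically lengthening pulses approach this limit and multiply the logarithmic tuning speed by $n$ for a flat distribution of barriers.

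---

Large superconducting processors require qubit frequencies to be placed more accurately than fabrication allows, so their Josephson junctions (JJs) are increasingly adjusted one at a time [1]. Alternating bias assisted annealing does this electrically. Bipolar pulses can raise the resistance of an Al/AlO$_x$/Al junction by more than 70%, whereas negative or positive pulses alone change it by about 2% and 6% [2]. The technique has been applied to processors and whole wafers [3,4], and to a range of oxide doses and junction sizes [5,6]. These studies describe the kinetics empirically. Atomistic simulations have also been reported [7], but molecular dynamics cannot reach the duration of a tuning process.

The closest theory is that of Kennedy, Cole and Shelly [8]. They fitted tuning curves to

$$R(t)/R_0=a\log(ct) \tag{1}$$

and mapped the speed $a$ against amplitude $V$, temperature $T$ and frequency $f=\omega/2\pi$. They identified the onset of tuning with the creep threshold of Nattermann *et al.* [9],

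$$k_BT=U(V)/\Lambda,\qquad \Lambda=\ln(1/\omega\tau), \tag{2}$$

where $U(V)$ is the pinning barrier under bias and $\tau$ is a microscopic time. Equation (2) gives the direction in which the boundary moves with frequency. Matching the size of that movement, they found, requires $\tau\sim3\times10^{-36}$ s. They left open a treatment beyond this adiabatic approximation, the relation of $a$ to domain motion, and whether the onset is a phase transition.

In this letter we address these three questions with one solvable model, and then use it to optimise the waveform. Its ingredients have precedents. Broad barrier distributions are a classic source of logarithmic relaxation [10]. Metastable intermediate states are known to make charge capture in gate oxides depend on frequency [11]. First passage under restart is well studied [12], including with geometric schedules [13], and Ref. [2] likened bias reversal to a restart in simulated annealing. Our contributions are the threshold that replaces Eq. (2), the resulting phase diagram, and matching upper and lower bounds on tuning speed. Full derivations are in the supplemental materials.

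As in Ref. [8], we consider an oxide containing pinned domains without specifying their atomic nature. We take the domains to be independent and make three assumptions.

1. One polarity drives a given domain forward, through $n$ successive hops. At peak bias each hop has rate $\Gamma=\tau^{-1}e^{-U/k_BT}$.
2. With probability $p$ the route ends in a deep minimum, and the domain is permanently annealed. Otherwise the domain stops in a dead end.
3. The opposite polarity returns an unannealed domain to its starting site.

The supplemental materials treat unequal barriers and incomplete return, and give a range of energies in which these assumptions are consistent with detailed balance.

Each annealed domain adds a small amount to $S=\ln(R/R_0)$. We write $M(U)$ for the total contribution of domains with barriers below $U$, and $\rho=dM/dU$ for its density.

After $N=ft$ cycles a domain has annealed with probability

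$$h=1-\left[1-pF_n(\Gamma t_+)\right]^N,\qquad F_n(x)=\int_0^x\frac{u^{n-1}e^{-u}}{(n-1)!}\,du . \tag{3}$$

Here $t_+$ is the effective length of a forward pulse. It equals $1/2f$ for a square wave and is close to $1/\omega$ for the sinusoidal drive of Ref. [8]. The mean tuning curve is $S=\int h\,dM$.

Equation (3) explains why the bias must alternate even though slower alternation tunes faster. A bias that never reverses gives one attempt, so $h\le p$. The unipolar and bipolar changes quoted above then suggest $p\sim0.1$. A fast drive gives many attempts, but each succeeds with a probability proportional to $f^{-n}$, so the annealing rate falls as $f^{1-n}$. For $n\geq2$, lowering the frequency therefore helps until $pN$ approaches unity.

For $pN\gg n!$ the integral over domains reduces to

$$S=\left\langle M\!\left(k_BT\left[\Lambda_n-\frac{\ln\epsilon}{n}\right]\right)\right\rangle , \tag{4}$$

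where the average is over a unit exponential random variable $\epsilon$, and

$$\boxed{\;\Lambda_n=\ln\frac{t_+}{\tau}+\frac1n\ln\frac{pft}{n!}\;} \tag{5}$$

This holds for any bounded density $\rho$, with the explicit error bound of Eq. (S4). Tuning is the advance of a front through the barrier distribution. The front lies at $U=k_BT\Lambda_n$ and has width of order $k_BT/n$.

The threshold thus keeps the form of Eq. (2), with $\Lambda$ replaced by $\Lambda_n$. The first term of Eq. (5) is the adiabatic result, which asks a domain to clear its barrier within one cycle. The second accounts for rare successes accumulating over many cycles. Since $t_+\propto1/f$,

$$\frac{\partial\Lambda_n}{\partial\ln f}=-\left(1-\frac1n\right),\qquad \frac{\partial\Lambda_n}{\partial\ln t}=\frac1n . \tag{6}$$

One-hop domains are insensitive to frequency, and two-hop domains have half the adiabatic sensitivity.

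We now obtain the tuning curve. If $\rho$ is constant above a lowest barrier, whose hop rate is $\Gamma_0$, Eq. (4) gives

$$S=a\,\mathrm{Ein}(t/t_0),\qquad a=\frac{\rho k_BT}{n},\qquad \frac1{t_0}=\frac{pf(\Gamma_0t_+)^n}{n!}, \tag{7}$$

where $\mathrm{Ein}(z)=\int_0^z(1-e^{-u})\,du/u$. For large arguments $\mathrm{Ein}(z)\simeq\ln z+\gamma$, with $\gamma$ Euler's constant. Setting $R/R_0\simeq1+S$ then yields Eq. (1). At short times $S$ is linear with a negative quadratic correction, which is the form chosen empirically by Križan *et al.* [5].

The phase diagram requires the dependence of the barriers on bias. We take zero-bias barriers to have constant density $\rho_n$ above an edge $U_{g,n}$. Such an edge is expected if earlier aging has removed the weakly pinned domains, and preheating does reduce tunability [2,6]. The bias lowers each barrier by $qV$, where random orientation makes $q$ uniform on $[0,q_0]$. The speed $\partial S/\partial\ln t$ of the $n$-hop domains is then

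$$a_n=A_n\frac{w_n}{V}\left[\mathrm{Ein}\!\left(e^{(V-V_n)/w_n}\right)-\mathrm{Ein}\!\left(e^{-V_n/w_n}\right)\right], \tag{8}$$

$$A_n=\frac{\rho_nk_BT}{n},\qquad w_n=\frac{k_BT}{nq_0},\qquad V_n=\frac{U_{g,n}-k_BT\Lambda_n}{q_0}.$$

Below $V_n$ the speed rises exponentially with amplitude. Above $V_n$ it grows linearly at first and eventually saturates. The onset resembles a continuous transition, but Eq. (8) is analytic in $V$. In this model the stable/creep boundary is a crossover of width $w_n$.

Classes with different $n$ add. Above their thresholds the total speed is

$$a\simeq A\left(1-\frac{V_\omega}{V}\right),\qquad V_\omega=\frac{\bar U_g-k_BT\bar\Lambda}{q_0},\qquad \bar\Lambda=\sum_n\phi_n\left(\Lambda_n+\frac\gamma n\right), \tag{9}$$

with $A=\sum_nA_n$, $\phi_n=A_n/A$ and $\bar U_g=\sum_n\phi_nU_{g,n}$. The boundary $V_\omega(T)$ is a straight line, the form fitted in Ref. [8]. It extrapolates to zero voltage at $T_0=\bar U_g/k_B\bar\Lambda$.

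The intercepts reported in Ref. [8] are 437.95 K at 1 kHz and 424.95 K at 103 Hz. Table I compares their difference with theory. The adiabatic formula gives more than three times the measured shift. Two-hop domains give 18 K against the measured 13 K, with no continuous parameter fitted to the shift. A mixture of one-hop and two-hop domains with $\phi_2=0.74$ and $\bar U_g=1.03$ eV reproduces both intercepts.

| Model | $\bar\Lambda$ at 1 kHz | $\bar\Lambda$ at 103 Hz | Shift (K) |
|---|---|---|---|
| Adiabatic, Eq. (2) | 21.19 | 23.46 | 42 |
| Two-hop | 25.94 | 27.07 | 18 |
| One-hop | 31.38 | 31.38 | 0 |
| Mixture, $\phi_2=0.74$ | 27.37 | 28.21 | 13 (fitted) |
| Measured [8] | | | 13 |

*Table I. Shift of the boundary intercept for $\tau=10^{-13}$ s, $p=0.1$, $t=150$ s and $t_+=1/\omega$, with the 1 kHz intercept fixed at its measured value.*

The mixture fits two parameters to two numbers. It shows that the data are compatible with an ordinary phonon attempt time, but does not establish the mechanism. Equation (6) offers a test that does not involve $\tau$, $p$ or the barrier distribution. For a single class, tuning curves at different frequencies must collapse when plotted against $tf^{1-n}$. For the mixture, $-(\partial S/\partial\ln f)/a$ must lie between 0 and 1, and it measures the share of the speed carried by two-hop domains.

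We finally ask which waveform tunes fastest. This matters in production, where logarithmic slowing limits the usable tuning range and larger amplitudes cause more failures [4]. For $n\ge2$, let $b$ be the maximum of $F_n(x)/x$, attained at $x_0$. For $n=2$ these are $b=0.298$ and $x_0=1.79$. Consider any waveform of amplitude at most $V$ that drives a domain forward for a total time $\sigma$. Its annealing probability obeys

$$h\le\zeta,\qquad \zeta=bp\Gamma\sigma . \tag{10}$$

Now apply $N$ bipolar square cycles, each longer than the last by a factor $e^\eta$, with $\eta=pF_n(x_0)$. This sweep achieves

$$h\ge1-\max\left(e^{\eta/2}/\zeta,\;e^{-\eta N}\right) \tag{11}$$

for every barrier and after every cycle. No waveform anneals an appreciable fraction of the domains with $\zeta\ll1$. Once $\eta N\gg1$, the sweep anneals nearly all of those with $\zeta\gg1$. To within a few $k_BT$, the best attainable front is therefore $k_BT\Lambda_{\rm opt}$, where

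$$\Lambda_{\rm opt}=\ln(bp\sigma/\tau). \tag{12}$$

This front advances $n$ times faster in $\ln t$ than that of any fixed frequency.

For the flat distribution of Eq. (7), write $\zeta_0=bp\Gamma_0\sigma$ and suppose $\zeta_0\ge e^{\eta/2}$. The two bounds integrate to

$$\left(1-e^{-\eta N}\right)\left(\ln\zeta_0-1-\frac\eta2\right)\le\frac{S_{\rm sweep}}{\rho k_BT}\le\frac{S_{\rm best}}{\rho k_BT}\le\ln\zeta_0+1 . \tag{13}$$

The long-time speed of the sweep is thus $\rho k_BT=na$, and no waveform has a larger one. This speed is reached for any $\eta>0$, so $p$ need not be known accurately. The stopping time need not be known either, which suits tuning that is ended by resistance feedback.

As an example, take $n=2$ and $p=0.1$. Each cycle should then be 5.5% longer than the previous one. A 150 s sweep starting at 1 kHz contains about 170 cycles and ends with pulses of about 4 s. In the logarithmic regime of Eq. (7), a fixed 1 kHz square wave of the same amplitude would need more than 100 times as long to give the same change. The advantage over protocols already operating near 1 Hz is small at this duration and grows for longer processes.

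The model does not describe breakdown, the initial resistance drop or relaxation after tuning [3,5]. If the failure rate depends only on the instantaneous bias, a sweep carries the same risk as a square wave of equal amplitude and duration. This should be checked, because bipolar lifetimes of thin SiO$_2$ films depend on frequency [14].

Treating each bias reversal as a restart makes the depinning picture of junction tuning quantitative. It yields the logarithmic tuning law, a straight and rounded creep boundary, and a frequency shift of the observed size with a physical attempt time. It also identifies a waveform with the largest possible long-time tuning speed. These results are derived within the stated model, and we report no new measurements. The predicted curve collapse and the faster sweep can both be tested on existing tuning equipment.

---

# Supplemental Materials for A Restart Model for Josephson Junction Tuning

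## I. Annealing probability

During a forward pulse the hop rate $\Gamma(s)$ varies with time $s$. In the variable $\int\Gamma(s)\,ds$, the waiting times are independent unit exponentials. The probability that $n$ of them fit within the pulse is $F_n(x)$, where $x=\int\Gamma(s)\,ds\equiv\Gamma t_+$. The route is productive with probability $p$, and the return step makes successive cycles independent. This proves Eq. (3).

For a sinusoid that lowers the barrier by $qV\sin\omega s$, set $z=qV/k_BT$. Then

$$t_+=\frac1\omega\int_0^\pi e^{-z(1-\sin\theta)}d\theta\simeq\frac1\omega\sqrt{\frac{2\pi}{z}}\qquad(z\gg1). \tag{S1}$$

The proportionality $t_+\propto1/f$ is exact.

We can write $F_n(x)=(x^n/n!)\int_0^1nv^{n-1}e^{-xv}dv$. The weight $nv^{n-1}$ is normalised and has mean $n/(n+1)$. Jensen's inequality and $e^{-xv}\le1$ give

$$\frac{x^n}{n!}\,e^{-nx/(n+1)}\le F_n(x)\le\frac{x^n}{n!}. \tag{S2}$$

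## II. Tuning curves

Let $\epsilon$ be a unit exponential variable. Define $X$ by

$$pF_n(X)=1-e^{-\epsilon/N},$$

with $X=\infty$ if there is no solution. Then $\Pr(X\le x)=1-[1-pF_n(x)]^N$, which is Eq. (3). Exchanging this average with the integral over domains gives the exact result

$$S=\left\langle M\!\left(k_BT\left[\ln(t_+/\tau)-\ln X\right]\right)\right\rangle .$$

Set $x_*=(n!/pN)^{1/n}$, so that $\Lambda_n=\ln(t_+/\tau)-\ln x_*$. We apply Eq. (S2) to the left side of the definition of $X$, and its $n=1$ case to the right side. For finite $X$ this gives

$$-\frac{\epsilon}{2nN}\le\ln X-\ln x_*-\frac{\ln\epsilon}{n}\le\frac{X}{n+1}. \tag{S3}$$

If $X\le1$, the upper inequality implies $X\le x_*\epsilon^{1/n}e^{1/(n+1)}$. Since $e^{1/(n+1)}\le(n+1)/n$, the right side of Eq. (S3) is then at most $x_*\epsilon^{1/n}/n$. We also have $\langle\epsilon^{1/n}\rangle\le1$.

The remaining event $X>1$ has probability $[1-pF_n(1)]^N\le e^{-pN/(e\,n!)}$. Hence the exact tuning differs from Eq. (4) by at most

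$$|\delta S|\le\frac{\rho_{\max}k_BT}{n}\left(x_*+\frac1{2N}\right)+M(\infty)\,e^{-pN/(e\,n!)}, \tag{S4}$$

where $\rho_{\max}$ is the largest value of $\rho$. For the parameters of Table I, $x_*\le0.036$ and the last term is negligible. A speed measured between two times is a difference of values of $S$, so Eq. (S4) controls its error too.

To evaluate Eq. (4), write $(y)_+=\max(y,0)$ and note that

$$\left\langle(\ln\xi-\ln\epsilon)_+\right\rangle=\int_0^\xi\Pr(\epsilon<u)\frac{du}{u}=\mathrm{Ein}(\xi). \tag{S5}$$

For $M(U)=\rho\,(U-U_0)_+$ this gives Eq. (7), with $\xi=e^{n(\Lambda_n-U_0/k_BT)}=t/t_0$. Cutting the distribution off at $U_{\max}$ makes $M(\infty)$ finite. It subtracts at most $a\,e^{n(\Lambda_n-U_{\max}/k_BT)}$, because $\mathrm{Ein}(\xi)\le\xi$. We take $U_{\max}$ far above the front throughout.

## III. Phase diagram

A domain with biased barrier $U$ has zero-bias barrier $U+qV$, which must exceed $U_{g,n}$. Averaging over $q$ gives

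$$\rho(U)=\frac{\rho_n}{q_0V}\left[(U-U_{g,n}+q_0V)_+-(U-U_{g,n})_+\right].$$

Differentiating Eq. (4) gives

$$a_n=\frac{k_BT}{n}\left\langle\rho\!\left(k_BT\left[\Lambda_n-\frac{\ln\epsilon}{n}\right]\right)\right\rangle .$$

Applying Eq. (S5) to each term of $\rho$ yields Eq. (8).

This step uses a common $t_+$, which is exact for a square wave. For a sinusoid we neglect the dependence of Eq. (S1) on $z$. That dependence changes $\partial\ln x/\partial z$ from 1 to approximately $1-1/(2z)$. Along the fitted boundary, $z=\bar\Lambda(T_0/T-1)$ falls from 13 at 295 K to 6 at 360 K. Thus $\omega t_+\approx0.7$–$1.0$, and the correction to the voltage sensitivity is about 10% or less.

Finally, $0<\mathrm{Ein}(\xi)-\ln\xi-\gamma<e^{-\xi}/\xi$. When $V_n\gg w_n$ and $V$ exceeds $V_n$ by more than about $w_n$, Eq. (8) therefore becomes

$$a_n\simeq A_n\left[1-\frac{V_n-\gamma w_n}{V}\right].$$

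Summing over $n$ gives Eq. (9).

## IV. Estimating the boundary shift

We use $t=150$ s, the interval over which Ref. [8] counts failures. It enters only through $\ln(pt)$. Since $T_0\propto1/\bar\Lambda$, the measured intercepts require

$$\frac{\bar\Lambda_{103}-\bar\Lambda_{1000}}{\bar\Lambda_{103}}=\frac{13.00}{437.95}=0.02968 .$$

By Eq. (6), the numerator is $\tfrac12\phi_2\ln(1000/103)=1.137\phi_2$. From Table I the denominator is $31.38-4.31\phi_2$. This gives $\phi_2=0.74$, and then $\bar U_g=k_B\times437.95\ \mathrm{K}\times27.37=1.03$ eV.

These values depend weakly on the assumed constants. For $10^{-14}\le\tau\le10^{-12}$ s and $0.01\le p\le1$, $\phi_2$ lies between 0.65 and 0.82. Over the same range the two-hop shift is 16–21 K and the adiabatic shift is 39–47 K.

The lines in Ref. [8] are fitted to a contour at the finite level $a_0=0.01$. By Eq. (9) this contour is $V=V_\omega/(1-a_0/A)$, with $A\propto T$. Its tangent at temperature $T$ has an intercept $T_I$ given by

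$$\frac1{T_I-T}=\frac1{T_0-T}+\frac{a_0}{(A-a_0)T}.$$

Let $r=(T_I-T)/(T_0-T)$. Then $\delta T_I=r^2\,\delta T_0$ and $r\le T_I/T_0\le1$, so $|\delta T_I|/T_I\le|\delta T_0|/T_0$. A finite contour level reduces the apparent shift. It may account for some of the difference between 18 K and 13 K, in which case the true $\phi_2$ is larger than our estimate.

## V. Unequal barriers and incomplete return

Consider $m$ hops with arbitrary barriers $U_i$ and a common $t_+$, and set $x_i=\Gamma_it_+$. The probability of completing them within one pulse is

$$F=\prod_ix_i\int_{v_i\ge0,\ \sum_iv_i\le1}e^{-\sum_ix_iv_i}\,d^mv .$$

Every waiting time must separately fit within the pulse, so $F\le\prod_i\min(1,x_i)$. Replacing each $x_i$ by $\min(1,x_i)$ can only slow the domain. After this replacement the integrand is at least $e^{-1}$, on a region of volume $1/m!$. Hence

$$F=e^{-\delta}\prod_i\min(1,x_i),\qquad 0\le\delta\le1+\ln m! .$$

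Let $n$ count the slow hops, those with $x_i<1$, and let $\bar U$ be their mean barrier. The threshold condition $pNF=1$ becomes

$$\frac{\bar U}{k_BT}=\ln\frac{t_+}{\tau}+\frac{\ln(pN)-\delta}{n}.$$

Equation (5) therefore holds for unequal barriers up to a bounded term, with $n$ the number of rate-limiting hops.

To examine the return step, take a two-hop domain whose intermediate site lies an energy $\Delta$ above its starting site at zero bias. Detailed balance is satisfied by a forward barrier $U^0-qV$ and a backward barrier $U^0-\Delta+qV$. Backward hops at peak forward bias are suppressed by $e^{(\Delta-2qV)/k_BT}$. The integrated return rate during a reverse pulse is $g=xe^{\Delta/k_BT}$.

We work to leading order for $x\ll\min(1,g)$. Let $u$ be the occupation of the productive intermediate site at the start of a forward pulse. The pulse adds $px$ to this occupation and anneals a fraction $ux+px^2/2$. Periodicity requires $u=(u+px)e^{-g}$. The annealing probability per cycle is therefore

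$$P=\frac{px^2}{2}\coth\frac g2 . \tag{S6}$$

For $g\ge3$ this is within 11% of the result for complete return. At the 1 kHz front, where $x_*=0.012$, that condition needs $\Delta\gtrsim5.6\,k_BT$. Our assumptions thus apply when $\Delta$ exceeds this value and lies several $k_BT$ below $2qV$. At room temperature these two limits are about 0.14 eV and 0.67 eV. For unipolar pulses to remain ineffective, return at zero bias must also be slow, which requires $\Delta<qV$.

For $g\ll1$, Eq. (S6) becomes $P=pxe^{-\Delta/k_BT}$. This is the result for a one-hop domain with barrier $U+\Delta$. The one-hop fraction in Table I could therefore consist of two-hop domains that return slowly.

## VI. Swept frequency tuning

Divide an arbitrary waveform into forward intervals of lengths $s_j$, separated by reversals, with $\sum_js_j=\sigma$. The amplitude is at most $V$, so the integrated rates satisfy $x_j\le\Gamma s_j$. The probability of at least one success is at most the sum of the individual probabilities. Hence

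$$h\le\sum_jpF_n(x_j)\le pb\sum_jx_j\le bp\Gamma\sigma ,$$

which is Eq. (10).

For the sweep, $s_j=s_1e^{\eta(j-1)}$ with $j=1,\dots,N$. Summing the series and using $1-e^{-\eta}\ge\eta e^{-\eta/2}$ gives

$$s_N\ge\eta\sigma e^{-\eta/2}.$$

The number of pulses with $\Gamma s_j\ge x_0$ is at least $\min[N,\ \eta^{-1}\ln(\Gamma s_N/x_0)]$. Each of them anneals the domain with probability at least $pF_n(x_0)$. With $\nu=pF_n(x_0)/\eta$, it follows that

$$1-h\le\max\left[e^{-\nu\eta N},\ \left(\frac{x_0e^{\eta/2}}{\eta\Gamma\sigma}\right)^{\nu}\right]. \tag{S7}$$

Choosing $\eta=pF_n(x_0)=pbx_0$ sets $\nu=1$ and gives Eq. (11).

For a flat distribution, $S=\rho k_BT\int_0^{\Gamma_0}h\,d\Gamma/\Gamma$. Inserting $h\le\min(1,\zeta)$ gives the upper bound in Eq. (13). For the lower bound we use $1-\max(y,y')\ge(1-y)(1-y')$ for $y,y'\in[0,1]$. Integrating Eq. (S7) over $\Gamma\ge x_0e^{\eta/2}/(\eta\sigma)$ gives

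$$\frac{S_{\rm sweep}}{\rho k_BT}\ge\left(1-e^{-\nu\eta N}\right)\left[\ln\frac{\eta\Gamma_0\sigma}{x_0}-\frac\eta2-\frac1\nu\right]. \tag{S8}$$

At $\nu=1$ this is the lower bound in Eq. (13).

For any fixed $\eta>0$, $\ln\sigma$ grows linearly with $N$, so $e^{-\nu\eta N}\ln\sigma\to0$. The two bounds then give

$$S_{\rm sweep}=\rho k_BT\left[\ln(\Gamma_0\sigma)+O(1)\right]$$

for as long as the front stays within the flat part of the distribution. Equation (S8) holds for any $x_0>0$ and any $n\ge1$. A single sweep therefore reaches this speed for every class in a mixture, increasing the total by the factor $\sum_nn\phi_n$.

In the example of the main text, $\eta=0.0535$ and $\sigma=75$ s. A 1 kHz square wave has $pft=1.5\times10^4$, so

$$\Lambda_{\rm opt}-\Lambda_2=\ln(b\,pft)-\tfrac12\ln(pft/2)=3.95 .$$

The term $e^{-\eta N}\approx10^{-4}$ is negligible. For $t\gg t_0$, Eqs. (7) and (13) show that the sweep leads by at least

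$$\left(3.95-1-\frac\eta2-\frac\gamma2\right)\rho k_BT\approx2.6\,\rho k_BT=5.2\,a .$$

The fixed-frequency drive gains $a$ per e-fold of time, so it needs a factor of at least $e^{5.2}>100$ in duration to close this gap.
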